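# Central limit theorem for Stratonovich integrals of reversible Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Itô formula in law for midpoint Riemann sums, known for certain Gaussian processes with quartic variation, is a general consequence of reversibility. Let $X$ be a function, or an antisymmetric additive functional, of a stationary reversible Markov process. Assume only that $\mathbb E|X_t-X_0|^p\le Ct^{p/4}$ for some $p>4$. Then the midpoint sums of $f'(X)$ are tight, and every limit differs from $f(X_t)-f(X_0)$ by an Itô integral of $f''(X)$ against a conditionally Gaussian martingale. No Gaussianity, mixing or covariance decay is assumed. The theorem holds for sequences of processes, and an ergodic local limit of the increments determines the variance of the correction. Consequently, a reversible particle system that rescales to fractional Brownian motion with $H=1/4$, and satisfies the corresponding moment bound, obeys the formula with the same constant at every mesoscopic mesh. The proof rests on a central limit theorem for alternating sums, obtained from a sign symmetry of their limits. We apply the results to the symmetric exclusion process, the median of finitely many diffusions, the Brownian snake and the stochastic heat equation with reflection.

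## 1. Introduction

This paper establishes a change-of-variable formula in distribution for non-Gaussian processes with fourth order scaling. We consider processes $X$ carried by a stationary reversible Markov process $Z$. Either $X_t=u(Z_t)$, or $X$ is an additive functional that changes sign under time reversal, such as a current or the displacement of a tagged particle. The only estimate we ask for is

$$\mathbb E|X_t-X_0|^p\le Ct^{p/4},\qquad 0\le t\le1,\quad\text{for some }p>4.\tag{1.1}$$

For $f\in C^3(\mathbb R)$, or $f\in C^2(\mathbb R)$ when $X=u(Z)$, we study the midpoint sums

$$\Phi_n(t)=\sum_{j=1}^{\lfloor nt/2\rfloor}f'(X_{(2j-1)/n})\,(X_{2j/n}-X_{(2j-2)/n}).\tag{1.2}$$

We prove that $(X,\Phi_n)$ is tight and that every limit point satisfies

$$f(X_t)\overset{\mathcal L}{=}f(X_0)+\int_0^tf'(X_s)\circ dX_s+\frac12\int_0^tf''(X_s)\,dB_{\eta(s)}.\tag{1.3}$$

Here $\eta$ is a continuous nondecreasing process that does not depend on $f$, and $B$ is a Brownian motion independent of $(X,\eta)$. If the rescaled increments of $X$ converge in law to an ergodic sequence, then the whole sequence converges and $\eta(t)=\kappa^2t$, with $\kappa$ computed from that limit.

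The process $X$ may depend on $n$. The formula therefore passes from a scaling limit back to the microscopic models that converge to it, with no rate of convergence required. We also find the asymptotic error of the midpoint rule at other degrees of roughness, and show that $1/4$ is the critical exponent throughout the reversible class.

The proof starts from the fact that the midpoint and trapezoidal sums differ by an alternating sum. The transition operator of a reversible process is nonnegative, so every alternating sum is a martingale up to a boundary term. Moreover, waiting one additional step has almost no effect on the law of the distant future, but it reverses the sign of every later term. Each limit is thus invariant under a change of sign of its increments after any given time, with $X$ kept fixed. This forces it to be conditionally Gaussian.

Formula (1.3) originates in the work of Swanson [20] and Burdzy and Swanson [4] on the linear stochastic heat equation. Burdzy and Swanson motivate it by the informal conjecture that an Itô correction may appear for processes with fourth order scaling. Nourdin and Réveillac [15] treated fractional Brownian motion with $H=1/4$. Harnett and Nualart [7] covered Gaussian processes satisfying five covariance conditions, for $f\in C^9$, by extending a theorem of Nourdin and Nualart [14] on Skorohod integrals. Other Riemann sums are studied in [16, 3], and processes controlled by fractional Brownian motion in [12]. All these results rely on an underlying Gaussian structure.

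For Gaussian processes, (1.1) is the stationary form of the first of the five conditions in [7]. Reversibility makes the other four unnecessary for tightness and for the form of the limit. Our theorem does not contain the nonstationary cases of [7], and we do not treat particle systems out of equilibrium.

Several of our tools are classical.

- The martingale approximation is that of Gordin and Lifšic [6], used at frequency $\pi$; compare Peligrad and Wu [19].
- The estimate for antisymmetric sums comes from the forward–backward decomposition of Lyons and Zheng [13]. Time reversal was used in a related way in [5], and by Bass, Hambly and Lyons [1] to construct the Lévy area of reversible processes of finite $p$-variation, $p<4$.
- The passage from sign invariance to conditional normality goes back to Berman [2].

To our knowledge, the shift argument that produces the sign invariance is new, as are the resulting theorems.

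Section 2 fixes the setting and states three maximal inequalities. Section 3 contains the central limit theorem for alternating sums, and Section 4 applies it to $\Phi_n$. Four families of examples are given in Section 5. The proofs of the technical lemmas are collected in Section 6.

## 2. Preliminaries and notation

Let $Z$ be a process in a standard Borel space, let $X$ be a real process, and put $\mathcal F_t=\sigma(Z_s,X_s:s\le t)$.

**Definition 2.1.** The pair $(Z,X)$ is a *Markov additive process* if all $Z_t$ have the same law $\pi$, and the conditional law of $(Z_{s+t},X_{s+t}-X_s)$ given $\mathcal F_s$ is $K_t(Z_s,\cdot)$ for a kernel $K_t$ not depending on $s$. It is *reversible* if, for all $t$,

$$(Z_0,Z_t,X_t-X_0)\overset{\mathcal L}{=}(Z_t,Z_0,X_0-X_t).\tag{2.1}$$

We call $X$ an *observable* if $X_t=u(Z_t)$ for a measurable function $u$.

Every observable of a stationary reversible Markov process satisfies this definition. Given the mesh $1/n$, write

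$$z_j=Z_{j/n},\qquad x_j=X_{j/n},\qquad \Delta_j=x_j-x_{j-1},$$

and let $P$ be the transition operator of $Z$ at time $1/n$. Operator norms refer to $L^2(\pi)$ unless stated otherwise. In the reversible case $P$ is the square of a self-adjoint contraction, so its spectrum lies in $[0,1]$ and

$$\|P^{k+1}-P^k\|\le\frac1{k+1}.\tag{2.2}$$

Convergence in law takes place in the Skorohod space and is denoted by $\Rightarrow$. A sequence is *C-tight* if it is tight and all its limit points are continuous. We write ucp for uniform convergence on compacts in probability.

We use the following case of [10, Theorem 2.2]. Let $M_n$ be martingales with $\sup_n\mathbb E[M_n]_t<\infty$ for all $t$, and let $H_n$ be adapted càdlàg processes with $(H_n,M_n)\Rightarrow(H,M)$. Then $M$ is a semimartingale in a filtration to which $H$ is adapted, and $\int H_{n-}\,dM_n\Rightarrow\int H_-\,dM$ jointly with $(H_n,M_n)$.

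### 2.1. Three maximal inequalities

A *step functional* is a sequence $Y_j=y(z_{j-1},\Delta_j,z_j)$. It is *antisymmetric* if $y(z_1,-\Delta_1,z_0)=-Y_1$ almost surely. The next three lemmas are proved in Section 6.

**Lemma 2.2.** *Suppose that $\|P^{k+1}-P^k\|\le1/2$ for some even $k$. Then $1+P$ is invertible on $L^2(\pi)$. For a step functional with $Y_1\in L^2$, define*

$$v=(1+P)^{-1}\mathbb E[Y_1\mid z_0=\cdot\,],\qquad v_j=v(z_j),\qquad D_j=Y_j-v_{j-1}-v_j.$$

*The $D_j$ are martingale differences, and*

$$\sum_{j=1}^m(-1)^jY_j=\sum_{j=1}^m(-1)^jD_j+(-1)^mv_m-v_0.\tag{2.3}$$

*With a constant $C$ depending only on $k$,*

$$\|v_0\|_2+\|D_1\|_2\le C\|Y_1\|_2,\qquad \Big\|\max_{m\le N}\Big|\sum_{j=1}^m(-1)^jY_j\Big|\Big\|_2\le C\sqrt N\|Y_1\|_2.$$

*If $Y_1^2$ is uniformly integrable over a family of such processes with the same $k$, then so are $v_0^2$ and $D_1^2$.*

By (2.2), the lemma applies to every reversible process with $k=2$.

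**Lemma 2.3.** *If $(Z,X)$ is reversible and $Y$ is an antisymmetric step functional, then, with an absolute constant $C$,*

$$\Big\|\max_{m\le N}\Big|\sum_{j=1}^mY_j\Big|\Big\|_2\le C\sqrt N\|Y_1\|_2.$$

The last lemma allows the summands to depend on the position of $X$. For a function $h(x,z,\delta,z')$ of class $C^1$ in $x$, put

$$\|h\|_*^2=\mathbb E\int_{\mathbb R}\big(h^2+(\partial_xh)^2\big)(x,z_0,\Delta_1,z_1)\,dx.$$

**Lemma 2.4.** *Let $(Z,X)$ be reversible and $H_j=h(x_{j-1},z_{j-1},\Delta_j,z_j)$. Then, with an absolute constant $C$,*

$$\Big\|\max_{m\le N}\Big|\sum_{j=1}^m(-1)^jH_j\Big|\Big\|_2\le C\sqrt N\|h\|_*.$$

*If $h(x+\delta,z',-\delta,z)=-h(x,z,\delta,z')$, the same bound holds without the signs $(-1)^j$. If $X$ is an observable, $h$ need not be differentiable and $\|h\|_*$ may be replaced by $\|H_1\|_2$.*

## 3. A central limit theorem for alternating sums

For each $n$, let $(Z^n,X^n)$ be a Markov additive process, sampled at mesh $1/n$, with one-step operator $P_n$. Put $\bar X^n_t=X^n_{\lfloor nt\rfloor/n}$. We usually omit the index $n$ from $z_j,x_j,\Delta_j,Y_j,D_j$ and $v_j$. Reversibility is not assumed in this section.

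**Definition 3.1.** Let $(X,M)$ be a continuous process with $M_0=0$. We say that $M$ is *sign-invariant given $X$* if, for each $r\ge0$, the law of $(X,M)$ is unchanged when $M_t$ is replaced by $2M_{t\wedge r}-M_t$.

Given step functionals $Y^n$, use the notation of Lemma 2.2 to define

$$A_n(t)=\frac1{\sqrt n}\sum_{j\le nt}(-1)^jY_j,\qquad M_n(t)=\frac1{\sqrt n}\sum_{j\le nt}(-1)^jD_j,\qquad \eta_n(t)=\frac1n\sum_{j\le nt}D_j^2.$$

**Theorem 3.2.** *Suppose that:*

(a) $\lim_{k\to\infty}\limsup_{n\to\infty}\|P_n^{k+1}-P_n^k\|=0$;

(b) *$\bar X^n$ is C-tight;*

(c) *the variables $(Y^n_1)^2$ are uniformly integrable.*

*Then $A_n-M_n\to0$ ucp. Every subsequence has a further subsequence along which, for all continuous $g$,*

$$\Big(\bar X^n,\ \eta_n,\ M_n,\ \int_0^\cdot g(\bar X^n_{s-})\,dM_n(s)\Big)\Rightarrow\Big(X,\ \eta,\ B_{\eta(\cdot)},\ \int_0^\cdot g(X_s)\,dB_{\eta(s)}\Big),$$

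*jointly for any finite number of functions $g$. Here $\eta$ is continuous and nondecreasing, and $B$ is a standard Brownian motion independent of $(X,\eta)$.*

*Proof. Step 1: tightness.* By (a), Lemma 2.2 applies with one value of $k$ for all large $n$. Thus $v_0^2$ and $D_1^2$ are uniformly integrable, and stationarity gives

$$\frac1n\,\mathbb E\max_{j\le nT}(v_j^2+D_j^2)\to0.\tag{3.1}$$

With (2.3), this shows that $A_n-M_n\to0$ ucp.

Split $D_j^2$ at a level $K$. The predictable bracket of $M_n$ is then the sum of two nondecreasing processes. The first has increments at most $K(t-s+1/n)$. The second has expectation at most $T\,\mathbb E[D_1^2;D_1^2>K]$ at time $T$. Hence the brackets are C-tight, which implies that $M_n$ is tight [8, Theorem VI.4.13]. By (3.1), $M_n$ is C-tight.

Pass to a subsequence with $(\bar X^n,M_n)\Rightarrow(X,M)$. By the theorem of [10] recalled above, the stochastic integrals converge jointly to $\int g(X)\,dM$, and

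$$\eta_n=M_n^2-2\int M_{n-}\,dM_n\Rightarrow[M]=:\eta.$$

*Step 2: $M$ is sign-invariant given $X$.* Fix $r\ge0$ and let $j_0=\lfloor nr\rfloor$. Let $\Pi_n$ be the path $(\bar X^n,A_n)$ stopped at time $r$, which is $\mathcal F_{j_0/n}$-measurable. For $m\ge0$, put

$$\Theta_m(t)=\Big(x_{m+\lfloor nt\rfloor}-x_m,\ \frac1{\sqrt n}\sum_{i\le nt}(-1)^iY_{m+i}\Big).$$

Let $F,G$ be continuous functionals bounded by $1$, and set $\gamma(z)=\mathbb E[G(\Theta_0)\mid z_0=z]$. For $m\ge j_0$, the Markov property gives

$$\mathbb E[F(\Pi_n)G(\Theta_m)]=\mathbb E\big[F(\Pi_n)\,(P_n^{m-j_0}\gamma)(z_{j_0})\big].$$

Therefore

$$\big|\mathbb E[F(\Pi_n)G(\Theta_{m+1})]-\mathbb E[F(\Pi_n)G(\Theta_m)]\big|\le\|P_n^{m-j_0+1}-P_n^{m-j_0}\|.\tag{3.2}$$

Choose $m=m_n$ even, with $m-j_0\to\infty$ and $m/n\to r$. The norm $\|P_n^{k+1}-P_n^k\|$ is nonincreasing in $k$, so the right side of (3.2) tends to zero by (a).

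The second coordinate of $\Theta_m(t)$ equals $(-1)^m(A_n(m/n+t)-A_n(m/n))$. Since $(X,M)$ is continuous, we have, jointly with $\Pi_n$,

$$\Theta_m\Rightarrow(X_{r+\cdot}-X_r,\ M_{r+\cdot}-M_r),\qquad \Theta_{m+1}\Rightarrow(X_{r+\cdot}-X_r,\ M_r-M_{r+\cdot}).$$

By (3.2), the two joint limits have the same law. This is the sign invariance.

*Step 3: identification.* Let $\delta_iM$ be the increment of $M$ over $[(i-1)2^{-l},i2^{-l}]$, and put $\eta^{(l)}(t)=\sum_{i\le2^lt}(\delta_iM)^2$. Then $\eta^{(l)}\to\eta$ ucp. Composing the transformations of Definition 3.1 at dyadic times, we can change the signs of any finitely many $\delta_iM$. These changes leave $X$ and $\eta^{(l)}$ fixed.

Let $\theta$ be a compactly supported step function with dyadic jumps, and let $\theta_i$ be its value on the $i$th interval. For bounded continuous $\Psi$ and large $l$, averaging over the signs gives

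$$\mathbb E\Big[\Psi(X,\eta^{(l)})\,e^{\mathrm i\int\theta\,dM}\Big]=\mathbb E\Big[\Psi(X,\eta^{(l)})\prod_i\cos(\theta_i\delta_iM)\Big].$$

Let $l\to\infty$. By continuity of $M$, the product tends in probability to $\exp(-\frac12\int\theta^2d\eta)$. So, given $(X,\eta)$, the process $M$ is centered Gaussian with independent increments and variance $\eta$. In other words, $(X,\eta,M)$ has the law of $(X,\eta,B_\eta)$. The integrals $\int g(X)\,dM$ are limits in probability of Riemann sums, so they have the asserted joint law. ∎

## 4. Central limit theorem for the Stratonovich integral

From now on each $(Z^n,X^n)$ is a **reversible** Markov additive process, and $\Phi_n$ is the sum (1.2) formed with $X^n$. We consider the following conditions.

(i) There are numbers $a_n>0$ such that the variables $(\Delta_1/a_n)^4$ are uniformly integrable.

(ii) The sequence $\bar X^n$ is C-tight.

(iii) The sequence $(\Delta_j/a_n)_{j\ge1}$ converges in finite-dimensional distributions to an ergodic stationary sequence $(\xi_j)_{j\ge1}$.

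Condition (0) on $f$ means that $f\in C^3(\mathbb R)$, or that $f\in C^2(\mathbb R)$ and every $X^n$ is an observable. There is no growth restriction. Define

$$R_n(t)=f(x_{2\lfloor nt/2\rfloor})-f(x_0)-\Phi_n(t),\qquad s_n=\sqrt n\,a_n^2.$$

Suppose that $X^n_0$ is tight and that (1.1) holds uniformly in $n$ at the times $t=k/n$. Then (i) holds with $a_n=n^{-1/4}$ and $s_n=1$. Condition (ii) follows from Kolmogorov's criterion applied to the linear interpolation. The next theorem therefore gives (1.3).

**Theorem 4.1.** *Assume* (i) *and* (ii). *Every subsequence has a further subsequence along which, for all $f$ satisfying* (0),

$$\big(\bar X^n,\ s_n^{-1}R_n\big)\Rightarrow\Big(X,\ \frac12\int_0^\cdot f''(X_s)\,dB_{\eta(s)}\Big).\tag{4.1}$$

*The process $\eta$ is continuous, nondecreasing and the same for all $f$, and $B$ is a standard Brownian motion independent of $(X,\eta)$. The convergence is joint for finitely many $f$. Moreover,*

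$$\mathbb E\eta(t)\ge t\,\liminf_n\big(a_n^{-2}\,\mathbb E\Delta_1^2\big)^2.\tag{4.2}$$

For $f(x)=x^2$ the limit is $B_\eta$, whose quadratic variation is $\eta$. So if (4.1) converges along the full sequence for this one function, it does so for all $f$. When $X^n=X$ does not depend on $n$, the sums are functions of $X$, and (4.1) is stable convergence.

**Theorem 4.2.** *Assume* (i)–(iii). *Then the limit*

$$\kappa^2=\lim_{K\to\infty}\frac1K\,\mathbb E\Big(\sum_{j=1}^K(-1)^j\xi_j^2\Big)^2\tag{4.3}$$

*exists, $\kappa\ge\mathbb E\xi_1^2$, and $\eta(t)=\kappa^2t$ in Theorem 4.1. In particular, if $a_n=n^{-1/4}$ and $\bar X^n\Rightarrow X$, then for all $f$ satisfying* (0),

$$(\bar X^n,\Phi_n)\Rightarrow\Big(X,\ f(X_\cdot)-f(X_0)-\frac\kappa2\int_0^\cdot f''(X_s)\,dB_s\Big),\tag{4.4}$$

*where $B$ is a standard Brownian motion independent of $X$.*

**Corollary 4.3.** *Let $(Z,X)$ be reversible with $X$ continuous. Put $V_n=\mathbb E(X_{1/n}-X_0)^2>0$, and suppose that $(X_{1/n}-X_0)^4/V_n^2$ is uniformly integrable.*

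(a) *The sums $\Phi_n$ are tight for all $f$ satisfying* (0) *if and only if $V_n=O(n^{-1/2})$.*

(b) *They converge in probability for all such $f$ if and only if $V_n=o(n^{-1/2})$. The limit is then $f(X_t)-f(X_0)$.*

The proofs occupy the rest of this section. Take $Y_j=\Delta_j^2/a_n^2$, and let $v,D,M_n,\eta_n$ be the associated objects of Section 3. The hypotheses of Theorem 3.2 hold by (2.2), (ii) and (i).

**Lemma 4.4.** *Under* (0), (i) *and* (ii),

$$s_n^{-1}R_n(t)-\frac12\int_0^{2\lfloor nt/2\rfloor/n}f''(\bar X^n_{s-})\,dM_n(s)\longrightarrow0\quad\text{ucp}.$$

*Proof.* By (ii), $\sup_{t\le T}|\bar X^n_t|$ is tight, so we may assume that $f$ has compact support. Let $g=f''$ and

$$\omega(\delta)=\sup_{|y|\le\delta}\|g(\cdot+y)-g\|.$$

The norm is that of $H^1(\mathbb R)$, or the supremum norm in the case of observables. In both cases $\omega$ is bounded and $\omega(0+)=0$. By (ii), $\Delta_1\to0$ in probability. Uniform integrability then gives

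$$\|Y_1\,\omega(|\Delta_1|)\|_2+\|v_1\,\omega(|\Delta_1|)\|_2\to0.\tag{4.5}$$

The midpoint sum multiplies $\Delta_j$ by $f'(x_j)$ when $j$ is odd and by $f'(x_{j-1})$ when $j$ is even. With $m=2\lfloor nt/2\rfloor$, this reads

$$\Phi_n(t)=\sum_{j\le m}\frac{f'(x_{j-1})+f'(x_j)}2\Delta_j-\frac12\sum_{j\le m}(-1)^j\big(f'(x_j)-f'(x_{j-1})\big)\Delta_j.$$

Consequently

$$R_n(t)=\sum_{j\le m}\tau(x_{j-1},\Delta_j)+\frac12\sum_{j\le m}(-1)^j\rho(x_{j-1},\Delta_j)+\frac{a_n^2}2\sum_{j\le m}(-1)^jg(x_{j-1})Y_j,\tag{4.6}$$

where

$$\begin{aligned}\tau(x,\delta)&=f(x+\delta)-f(x)-\tfrac\delta2\big(f'(x)+f'(x+\delta)\big)=\delta^2\int_0^1(\tfrac12-s)\big(g(x+s\delta)-g(x)\big)\,ds,\\ \rho(x,\delta)&=\delta\big(f'(x+\delta)-f'(x)\big)-\delta^2g(x)=\delta^2\int_0^1\big(g(x+s\delta)-g(x)\big)\,ds.\end{aligned}$$

Both $\|\tau(\cdot,\delta)\|$ and $\|\rho(\cdot,\delta)\|$ are at most $\delta^2\omega(|\delta|)$, and $\tau(x+\delta,-\delta)=-\tau(x,\delta)$. By Lemma 2.4, the maxima over $m\le nT$ of the first two sums in (4.6) have $L^2$ norm at most

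$$C\sqrt{nT}\,a_n^2\,\|Y_1\omega(|\Delta_1|)\|_2=o(s_n).$$

In the third sum substitute $Y_j=D_j+v_{j-1}+v_j$. After division by $s_n$, the terms $D_j$ give the stochastic integral in the statement. The remaining terms give $\frac12n^{-1/2}$ times

$$(-1)^mg(x_m)v_m-g(x_0)v_0-\sum_{j\le m}(-1)^j\big(g(x_j)-g(x_{j-1})\big)v_j.$$

The boundary terms are $o(\sqrt n)$ uniformly in $m\le nT$, by (3.1). The sum is $o(\sqrt n)$ in the same sense, by (4.5) and Lemma 2.4 with $h(x,z,\delta,z')=(g(x+\delta)-g(x))v(z')$. ∎

The next lemma, proved in Section 6, shows that the correction cannot degenerate.

**Lemma 4.5.** *We have $\|D_1\|_2\ge\mathbb EY_1$.*

**Lemma 4.6.** *Under* (i) *and* (iii), *the limit* (4.3) *exists, $\mathbb ED_1^2\to\kappa^2$, and $\eta_n(t)\to\kappa^2t$ in $L^1$.*

*Proof.* Fix $K$ and let $\kappa_K^2$ be the expression under the limit in (4.3). Put

$$T_m=\sum_{j=m+1}^{m+K}(-1)^jY_j,\qquad S_m=\sum_{j=m+1}^{m+K}(-1)^jD_j.$$

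By Lemma 2.2, $\|T_m-S_m\|_2\le C$ and $\mathbb ES_m^2=K\,\mathbb ED_1^2\le CK$. Hence

$$K^{-1}\mathbb E|T_m^2-S_m^2|\le CK^{-1/2}.\tag{4.7}$$

Conditions (i) and (iii) give $K^{-1}\mathbb ET_0^2\to\kappa_K^2$. Thus $\limsup_n|\mathbb ED_1^2-\kappa_K^2|\le CK^{-1/2}$ for every $K$. This proves the first two assertions, and also $|\kappa_K^2-\kappa^2|\le CK^{-1/2}$.

We claim that, for fixed $K$, the following limits hold in $L^1$:

$$\frac1{nK}\sum_{m<nt}S_m^2-\eta_n(t)\to0,\qquad \frac1{nK}\sum_{m<nt}T_m^2\to\kappa_K^2t.\tag{4.8}$$

For the first, expand the square. The diagonal terms give $\eta_n(t)$, up to an error $O(K/n)$ in $L^1$. Up to a similar error, the other terms are constant multiples of $n^{-1}\sum_jD_{j-l}D_j$ with $1\le l<K$. These are averages of uniformly integrable martingale differences, so they tend to zero in $L^1$.

For the second, note that $(T_m^2)_m$ is stationary. Cutting the sum into blocks of length $L$ gives

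$$\limsup_n\mathbb E\Big|\frac1{nK}\sum_{m<nt}T_m^2-\kappa_K^2t\Big|\le t\lim_n\mathbb E\Big|\frac1{LK}\sum_{m<L}T_m^2-\kappa_K^2\Big|.$$

By (i) and (iii), the limit on the right is the same expectation formed with $(\xi_j^2)$ in place of $(Y_j)$. It tends to zero as $L\to\infty$ by the ergodic theorem.

Now (4.7) and (4.8) yield $\limsup_n\mathbb E|\eta_n(t)-\kappa^2t|\le CtK^{-1/2}$. Let $K\to\infty$. ∎

*Proof of Theorems 4.1 and 4.2.* Lemma 4.4 and Theorem 3.2 give (4.1). The variables $\eta_n(t)$ are uniformly integrable, so $\mathbb E\eta(t)=t\lim\mathbb ED_1^2$ along the subsequence. Lemma 4.5 then gives (4.2). Under (iii), Lemma 4.6 identifies $\eta$, and Lemma 4.5 gives $\kappa\ge\mathbb E\xi_1^2$. ∎

*Proof of Corollary 4.3.* Apply Theorem 4.1 with $a_n^2=V_n$, so that $s_n=\sqrt nV_n$. Both sufficiency statements follow.

For necessity, take $f(x)=x^2$ and a subsequence along which (4.1) holds and $s_n\to s\in(0,\infty]$. By (4.2), $B_{\eta(1)}$ is nonzero with positive probability. If $s=\infty$, then $R_n(1)$ is not tight. If $s<\infty$ and $R_n(1)\to Q$ in probability, then $Q$ is a function of $X$ and

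$$(X,Q)\overset{\mathcal L}{=}(X,sB_{\eta(1)})\overset{\mathcal L}{=}(X,-Q).$$

This forces $Q=0$, a contradiction. ∎

**Remark 4.7.** For observables, reversibility was used only in (2.2), in the sum of the terms $\tau$, and in Lemma 4.5. Suppose that it is replaced by condition (a) of Theorem 3.2, which holds for any stationary Markov process whose $L^2$ semigroup is analytic. Then both theorems, apart from the lower bounds, remain true with $f(X_t)-f(X_0)$ replaced by the trapezoidal sum.

**Remark 4.8.** It is not enough that the law of $X$ be invariant under time reversal. With independent standard normal $g_l,g_l'$, let

$$X_t=\sum_{l\ge0}2^{-l/4}\big(g_l\cos(2^l\pi t)+g_l'\sin(2^l\pi t)\big).$$

This process is stationary, Gaussian and symmetric under time reversal, and it satisfies (1.1) for all $p$. For $n=2^{k+1}$, the spectral measure $\nu$ of $(\Delta_j)$ has an atom of mass $2^{-k/2}$ at $\pi/2$. For $f(x)=x^2$ we have $R_n(1)=\sum_{j\le n}(-1)^j\Delta_j^2$, so

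$$\mathbb ER_n(1)^2=2\iint\Big|\sum_{j\le n}e^{\mathrm ij(\pi+\lambda+\mu)}\Big|^2\nu(d\lambda)\,\nu(d\mu)\ge4n.$$

Since $R_n(1)$ belongs to the second Wiener chaos, it is not tight.

## 5. Examples

Throughout this section $a_n=n^{-1/4}$, and $W$ is a standard fractional Brownian motion with $H=1/4$. Its increments are ergodic. If $\xi_j=\sigma(W_j-W_{j-1})$, then (4.3) gives $\kappa=\sigma^2\kappa_*$, where

$$\kappa_*^2=2+\sum_{k\ge1}(-1)^k\big(2\sqrt k-\sqrt{k+1}-\sqrt{k-1}\big)^2,\qquad\kappa_*\approx1.290.$$

The process $W$ itself falls within our setting. Let $Z$ be the stationary Gaussian Markov process indexed by $L^2(0,\infty)$ with covariance

$$\mathbb E[Z_s(\varphi)Z_t(\psi)]=\int_0^\infty e^{-\lambda|t-s|}\varphi(\lambda)\psi(\lambda)\,d\lambda.$$

It is reversible, and the $L^2$ limit of $(Z_t-Z_0)(\lambda^{-3/4}\mathbf 1_{\{\lambda>\varepsilon\}})$ as $\varepsilon\to0$ is a multiple of $W_t$. So Theorem 4.2 recovers the formula of [4, 15] for $W$, for all $f\in C^3$.

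### 5.1. Subdiffusive particle systems

**Proposition 5.1.** *Let $(Z,J)$ be a reversible Markov additive process with $J_0=0$. Suppose that $\lambda^{-1/4}J_{\lambda t}$ converges to $\sigma W_t$ in finite-dimensional distributions as $\lambda\to\infty$, and that $\mathbb E|J_t|^p\le C(1+t)^{p/4}$ for some $p>4$. Let $\lambda_n$ be any sequence with $\lambda_n/n\to\infty$, and put $X^n_t=\lambda_n^{-1/4}J_{\lambda_nt}$. Then* (4.4) *holds for all $f\in C^3$, with $X=\sigma W$ and $\kappa=\sigma^2\kappa_*$.*

*Proof.* Let $h=\lambda_n/n$. Once $h\ge1$, the bound (1.1) holds uniformly at the grid times. This gives (i), (ii) and $\bar X^n\Rightarrow\sigma W$. Condition (iii) holds because $\Delta_j/a_n=h^{-1/4}(J_{jh}-J_{(j-1)h})$ and $h\to\infty$. ∎

The microscopic length $h$ of one step may diverge arbitrarily slowly.

Consider the symmetric simple exclusion process on $\mathbb Z$, in which neighboring sites exchange their contents at rate $1/2$. Start it from the Bernoulli measure of density $\varrho\in(0,1)$.

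**Corollary 5.2.** *Proposition 5.1 applies to the current through the bond $(0,1)$, with $\sigma^2=\sqrt{2/\pi}\,\varrho(1-\varrho)$. Conditionally on the origin being occupied, it applies to the position of the particle started there, with $\sigma^2=\sqrt{2/\pi}\,(1-\varrho)/\varrho$.*

*Proof.* For the current $J$, take $Z$ to be the configuration. For the tagged particle, take $Z$ to be the configuration seen from it. Both processes are reversible, and both functionals change sign under time reversal [9, 5].

Peligrad and Sethuraman [18, Lemma 3.2 and Corollary 3.5] prove the convergence of the rescaled current to $\sigma W$, and the bound $\mathbb EJ_m^p\le C_pm^{p/4}$ for even $p$ and integer $m\ge1$. Between integer times, $J$ changes by at most a Poisson variable. This settles the first case.

Let $Q_t$ be the position of the particle initially closest to $1/2$ on its left. By [18, Proposition 4.2],

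$$\lambda^{-1/4}\sup_{t\le1}|Q_{\lambda t}-J_{\lambda t}/\varrho|\to0\quad\text{in probability}.$$

This remains true after conditioning the origin to be occupied. In the stirring construction, filling the origin changes $J$ by at most $1$, so the limit of $J$ is also unaffected.

Finally, $Q_t=q_{J_t}(t)$, where $q_k(t)$ is the position of the $k$th particle at time $t$, counted from $1/2$. Under the Bernoulli measure, $\sup_k|q_k(t)|/(1+|k|)$ has all moments, and its law does not depend on $t$. The Cauchy–Schwarz inequality gives the moment bound for $Q$, and conditioning costs a factor $1/\varrho$. ∎

### 5.2. The median of finitely many diffusions

Harnett and Nualart [7] treat the Gaussian limit of the median of independent Brownian motions. We treat the median itself, in its stationary form.

Let $N$ be odd, and let $U^1,\dots,U^N$ be independent stationary Ornstein–Uhlenbeck processes with covariance $e^{-|t|/2}$. Put

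$$X^{(N)}_t=\sqrt N\,\operatorname{median}(U^1_t,\dots,U^N_t).$$

This is an observable of a reversible diffusion. Each $U^i$ has the form $e^{-t/2}b(e^t)$ with $b$ a Brownian motion. Swanson's theorem [21, Theorem 2.1] therefore shows that $X^{(N)}\Rightarrow F$, where $F$ is the centered stationary Gaussian process with covariance $\arcsin(e^{-|t|/2})$.

The following lemma is proved in Section 6.

**Lemma 5.3.** (a) *For each $p$, we have $\mathbb E|X^{(N)}_t-X^{(N)}_0|^p\le C_pt^{p/4}$ whenever $N^{-2}\le t\le1$.*

(b) *If $h\to0$ and $N\sqrt h\to\infty$, then $(h^{-1/4}(X^{(N)}_{jh}-X^{(N)}_0))_{j\ge1}$ converges to $(\sqrt2\,W_j)_{j\ge1}$ in finite-dimensional distributions.*

It verifies (i)–(iii), and Theorem 4.2 gives the next result.

**Proposition 5.4.** *If $N_n/\sqrt n\to\infty$ and $X^n=X^{(N_n)}$, then* (4.4) *holds for all $f\in C^2$, with $X=F$ and $\kappa=2\kappa_*$.*

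### 5.3. The Brownian snake

Let $\zeta$ be a standard Brownian motion. Given $\zeta$, let $X$ be the continuous centered Gaussian process with $X_0=0$ and

$$\mathbb E[(X_t-X_s)^2\mid\zeta]=\zeta_s+\zeta_t-2\min_{[s,t]}\zeta.$$

This is the head of the Brownian snake [11] with an infinite initial path. It is non-Gaussian at every scale.

**Proposition 5.5.** *For all $f\in C^3$, the convergence* (4.4) *holds stably, with $\kappa\ge\sqrt{8/\pi}$ given by* (4.3) *for $\xi_j=X_j-X_{j-1}$.*

*Proof.* Let $Z_t$ be the path of the snake at time $t$, read backward from its head and recentered by $X_t$. Its law is Wiener measure. Put $A=\zeta_0-\min_{[0,t]}\zeta$ and $A'=\zeta_t-\min_{[0,t]}\zeta$.

The transition over time $t$ erases the first $A$ units of $Z_0$ and replaces them by an independent Brownian piece of length $A'$. Thus there are independent Brownian motions $w,w',w''$, independent of $(A,A')$, such that:

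- $Z_0$ is $w|_{[0,A]}$ followed by $w''$;
- $Z_t$ is $w'|_{[0,A']}$ followed by $w''$;
- $X_t-X_0=w(A)-w'(A')$.

Since $(A,A')$ is exchangeable, (2.1) holds. The process $X$ is self-similar with index $1/4$ and has all moments, with $\mathbb EX_1^2=\sqrt{8/\pi}$. It remains to check that $(\xi_j)$ is ergodic.

Given $\zeta$, the increments of $X$ on $[0,L]$ and on $[k,k+L]$ are independent on the event $\{\min_{[L,k]}\zeta\le\min_{[0,L]}\zeta\}$. The probability of this event tends to $1$ as $k\to\infty$. The conditional law of each block depends only on the increments of $\zeta$ over the corresponding interval, and these are independent. Hence $(\xi_j)$ is mixing. ∎

### 5.4. The stochastic heat equation with reflection

Consider the equation of Nualart and Pardoux [17],

$$\partial_tu=\tfrac12\partial_x^2u+\dot{\mathcal W}+\mu,\qquad u\ge0,\qquad u(t,0)=u(t,1)=0.$$

Here $\dot{\mathcal W}$ is space–time white noise, and $\mu$ is a positive measure carried by $\{u=0\}$ that integrates $x(1-x)$ over bounded time intervals. Zambotti [22, 23] showed that $u$ is reversible with respect to the law of the three-dimensional Bessel bridge, and is the diffusion associated with its gradient Dirichlet form. Take the stationary solution, fix $x_*\in(0,1)$, and put $X_t=u(t,x_*)$.

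**Proposition 5.6.** *For all $f\in C^2$, the convergence* (4.4) *holds stably, with $\kappa=\sqrt{2/\pi}\,\kappa_*\approx1.029$.*

*Proof.* Let $\varphi\in C_c^\infty(0,1)$. The Lyons–Zheng decomposition [13] writes $\langle u_t-u_0,\varphi\rangle$ as half the sum of two centered Gaussian variables of variance $t\|\varphi\|_{L^2}^2$. For small $t$, take $\varphi$ to be a mollifier of width $\sqrt t$ centered at $x_*$. This gives $\|\langle u_t-u_0,\varphi\rangle\|_p\le C_pt^{1/4}$. The Bessel bridge satisfies

$$\|u(t,x)-u(t,y)\|_p\le C_p|x-y|^{1/2},\tag{5.1}$$

so $\|X_t-\langle u_t,\varphi\rangle\|_p\le C_pt^{1/4}$. This proves (1.1).

For (iii), write the equation in mild form. Almost surely $u(0,x_*)>0$, so $\mu$ vanishes near $(0,x_*)$. By the off-diagonal decay of the Dirichlet heat kernel, the contribution of $\mu$ to $X_t$ is $o(t)$ almost surely.

The initial profile $h^{-1/4}(u(0,x_*+\sqrt h\,y)-X_0)$ converges in law to a two-sided Brownian motion, and its tails in $y$ are controlled by (5.1). It is independent of the noise. Hence $h^{-1/4}(X_{ht}-X_0)$ converges in finite-dimensional distributions to the value at the origin of the linear equation on $\mathbb R$, started from a two-sided Brownian motion. This is a centered Gaussian process with stationary increments and variance $\sqrt{2t/\pi}$, that is, $(2/\pi)^{1/4}W$. ∎

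## 6. Proof of the technical lemmas

### 6.1. Proof of Lemma 2.2

Let $L=\frac12(P^{k+1}-P^k)$. Since $k$ is even,

$$(1+P)\Big(\sum_{i<k}(-P)^i+\tfrac12P^k\Big)=1+L.$$

The norm of $L$ is at most $1/4$ on $L^2$ and at most $1$ on $L^\infty$. By the Riesz–Thorin theorem it is at most $1/2$ on $L^4$. Therefore $(1+P)^{-1}$ has norm at most $2k+1$ on both $L^2$ and $L^4$, and the linear maps $Y_1\mapsto v_0$ and $Y_1\mapsto D_1$ are bounded in both spaces.

The Markov property gives

$$\mathbb E[D_j\mid\mathcal F_{(j-1)/n}]=\mathbb E[Y_j\mid z_{j-1}]-(1+P)v(z_{j-1})=0.$$

Identity (2.3) follows by telescoping. The maximal inequality follows from Doob's inequality and the bound $\max_{m\le N}v_m^2\le\sum_{m\le N}v_m^2$.

For the last assertion, split $Y_1$ into a bounded part and a part that is uniformly small in $L^2$. Then each of $v_0$ and $D_1$ is the sum of a part bounded in $L^4$ and a part uniformly small in $L^2$. ∎

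### 6.2. Proof of Lemma 2.3

Let $\psi(z_0)=\mathbb E[Y_1\mid z_0]$. By (2.1) and antisymmetry, $\mathbb E[Y_1\mid z_1]=-\psi(z_1)$. We have

$$2\sum_{j\le m}Y_j=\sum_{j\le m}\big(Y_j-\psi(z_{j-1})\big)+\sum_{j\le m}\big(Y_j+\psi(z_j)\big)+\psi(z_0)-\psi(z_m).$$

The first sum is a martingale. The terms of the second are backward martingale differences for the $\sigma$-algebras $\sigma(z_i,\Delta_{i+1}:i\ge j)$. All the summands have $L^2$ norm at most $\|Y_1\|_2$. Apply Doob's inequality in each direction of time, and bound $\max_m\psi(z_m)^2$ by the sum. ∎

### 6.3. Proof of Lemma 2.4

If $X$ is an observable, then $H_j$ is a step functional, which is antisymmetric under the additional hypothesis. Lemmas 2.2 and 2.3 then apply directly.

In general, work on $\mathbb R\times\Omega$ with the measure $dx\otimes\mathbb P$, and put

$$\tilde Z_t=(Z_t,\ x+X_t-X_0).$$

This is a Markov process with the $\sigma$-finite stationary measure $\pi\otimes dx$. By (2.1) and translation invariance of Lebesgue measure, it is reversible. The $L^2$ inequalities of Lemmas 2.2 and 2.3 use only the spectral theorem, conditional expectations and Doob's inequality. They therefore hold for $\tilde Z$.

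Let $\epsilon_j=(-1)^j$ in the first case and $\epsilon_j=1$ in the second, and define

$$S_m(x)=\sum_{j\le m}\epsilon_j\,h(x+x_{j-1}-x_0,\,z_{j-1},\Delta_j,z_j).$$

The summands of $S_m$ and of $S_m'$ are built from step functionals of $\tilde Z$, which are antisymmetric in the second case. Hence

$$\mathbb E\int_{\mathbb R}\Big(\max_{m\le N}S_m(x)^2+\max_{m\le N}S_m'(x)^2\Big)dx\le CN\|h\|_*^2.$$

The sum to be estimated is $S_m(x_0)$. The conclusion follows from $\sup_xS_m(x)^2\le\int(S_m^2+S_m'^2)\,dx$. ∎

### 6.4. Proof of Lemma 4.5

Dividing $X$ by $a_n$, we may assume $a_n=1$. Let $(z_*,x_*)$ be the value of $(Z,X)$ at time $1/(2n)$. By the Markov property and (2.1), the pairs $(z_0,x_0-x_*)$ and $(z_1,x_1-x_*)$ are independent and identically distributed given $z_*$.

Let $\beta$ and $\beta'$ be their second coordinates, centered conditionally on $z_*$. Then $\Delta_1=\beta'-\beta$, and $\beta,\beta'\in L^4$ by Jensen's inequality. We have

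$$D_1=(\beta^2-v_0)+(\beta'^2-v_1)-2\beta\beta'.$$

By conditional independence, the first two terms are orthogonal to $\beta\beta'$. Therefore

$$\|D_1\|_2\ge2\|\beta\beta'\|_2=2\big\|\mathbb E[\beta^2\mid z_*]\big\|_2\ge2\,\mathbb E\beta^2=\mathbb E\Delta_1^2.\qquad∎$$

### 6.5. Proof of Lemma 5.3

Write $N=2m+1$ and $X=X^{(N)}$, and let $\Gamma$ be the standard normal distribution function. As in [21], condition on the initial median $x=X_0/\sqrt N$. One particle then starts at $x$. The others are independent, with $m$ conditioned to start below $x$ and $m$ above it. Define

$$S(t,y)=\sum_{i=1}^N\big(\mathbf 1_{\{U^i_t\le x+y\}}-\mathbf 1_{\{U^i_0\le x\}}\big).$$

The median at time $t$ is at most $x+y$ if and only if $S(t,y)\ge0$.

For one unconditioned particle $U$, the probability that $U_0$ and $U_t$ lie on opposite sides of $x$ is

$$q(t,x)=\frac1\pi\int_{e^{-t/2}}^1\frac{e^{-x^2/(1+r)}}{\sqrt{1-r^2}}\,dr.$$

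Thus $q(t,x)\le C\sqrt t$, and $q(t,x)\sim\sqrt t/\pi$ as $t,x\to0$.

Let $|x|,|y|,t\le1$, and put $b=\mathbb P(U_0\le x,\,U_t>x+y)$. Then $b\le C(\sqrt t+|y|)$, and $b\le C\sqrt t$ if $y\ge0$. Summing over the upper and lower particles gives

$$\mathbb E[S(t,y)\mid x]=m\,\frac{\Gamma(x+y)-\Gamma(x)}{1-\Gamma(x)}+O(N|x|b)+O(1),\tag{6.1}$$

and $\operatorname{Var}(S(t,y)\mid x)\le CN(\sqrt t+|y|)+1$.

*Proof of* (a). Let $\ell=N\sqrt t\ge1$ and $y=rt^{1/4}/\sqrt N$, where $0<r\le\sqrt N$. Then $Ny=r\sqrt\ell$ and $N|x|\sqrt t\le|X_0|\sqrt\ell$. There are constants $c\in(0,1)$ and $r_0$ such that, if $r\ge r_0$ and $|X_0|\le cr$, the conditional mean is at least $cr\sqrt\ell$. The conditional variance is at most $C(\ell+r\sqrt\ell)$. Bernstein's inequality gives $\mathbb P(S(t,y)<0\mid x)\le e^{-c'r}$.

The binomial Chernoff bound gives $\mathbb P(|X_0|>r)\le2e^{-cr^2}$ for all $r$ and $N$. Using the symmetry $X\mapsto-X$, we conclude that

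$$\mathbb P\big(|X_t-X_0|>rt^{1/4}\big)\le Ce^{-c''r},\qquad r\le\sqrt N.$$

This controls the $p$th moment of $t^{-1/4}|X_t-X_0|$ on the event where that variable is at most $\sqrt N$. On the complement, the Cauchy–Schwarz inequality and $t^{-1/4}\le\sqrt N$ bound it by $C_pN^{p/2}e^{-c''\sqrt N/2}$, which is bounded in $N$.

*Proof of* (b). Let $\ell=N\sqrt h\to\infty$. Fix real numbers $r_1,\dots,r_k$, and put $y_j=r_jh^{1/4}/\sqrt N$, so that $y_j=o(\sqrt h)$. Set $S_j=S(jh,y_j)$ and $S_0=0$. Since $X_0$ is tight, we may condition on values of $X_0$ in a bounded set. By (6.1),

$$\ell^{-1/2}\,\mathbb E[S_j\mid x]\to r_j/\sqrt{2\pi}.$$

For $i\ne j$, the difference $S_i-S_j$ is a sum of conditionally independent variables with values in $\{-1,0,1\}$. Apart from the particle at $x$, each is nonzero with probability $O(\sqrt h)$. The sum of these probabilities is asymptotic to $Nq(|i-j|h,x)$. Hence

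$$\ell^{-1}\operatorname{Var}(S_i-S_j\mid x)\to\sqrt{|i-j|}/\pi.$$

By Lindeberg's theorem, $(\ell^{-1/2}S_j)_{j\le k}$ converges conditionally in law to $\big((r_j+\sqrt2W_j)/\sqrt{2\pi}\big)_{j\le k}$. Therefore

$$\mathbb P\big(h^{-1/4}(X_{jh}-X_0)\le r_j,\ j\le k\big)=\mathbb P(S_j\ge0,\ j\le k)\to\mathbb P\big(-\sqrt2W_j\le r_j,\ j\le k\big).$$

Since $W$ and $-W$ have the same law, this proves (b). ∎
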